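# A short construction of expanding three-vortex Euler flows with bounded cores

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dávila, del Pino, Musso and Parmeshwar constructed planar Euler flows made of three vortices of size $\varepsilon$ that follow an expanding self-similar point-vortex spiral for all time. Their proof uses inner–outer gluing and degree theory. We give a short, self-contained proof based on one linear equation, one energy identity and a continuity argument. It gives sharper estimates and applies to every compactly supported, radially nonincreasing profile of class $C^{2,\kappa}$.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$. Put $\nabla^\perp=(\partial_2,-\partial_1)$, $N(x)=-\frac1{2\pi}\log|x|$ and $Gv=N*v$. The Euler equation is
$$\partial_t\omega+\nabla^\perp G\omega\cdot\nabla\omega=0. \tag{1}$$
Three point vortices with nonzero circulations $m_j$ move according to
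$$\dot z_j=F_j(z):=\sum_{k\ne j}m_k\nabla^\perp N(z_j-z_k)=\frac{i}{2\pi}\sum_{k\ne j}\frac{m_k}{\bar z_j-\bar z_k}.$$
For suitable circulations this system has expanding solutions
$$z_*(t)=(1+t/\tau)^{\alpha}z_*(0),\qquad \alpha=\tfrac12+i\beta,\quad \beta\in\mathbb R,\quad\tau>0,$$
with three distinct points [1]. We fix any such solution and look for solutions of (1) of the form
$$\omega_\varepsilon(x,t)=\varepsilon^{-2}\sum_{j=1}^3m_j\,U\Big(\frac{x-z_{*j}(t)-\tilde\xi_j(t)}{\varepsilon}\Big)+\varepsilon^{-2}\phi_\varepsilon(x,t). \tag{2}$$

### Previous results

On bounded time intervals, the point-vortex approximation was justified by Marchioro and Pulvirenti [12], and with a precise core profile in [6]. For the expanding spirals, Zbarsky [16] proved confinement for all time, with cores allowed to grow like $t^{1/4+}$. Energy methods confine nearly radial vortices for long finite times (Meyer [14]). In other geometries they give stability for all time in integral norms [2, 3].

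The best known result on (2) is due to Dávila, del Pino, Musso and Parmeshwar [4, Theorem 1.1], building on [5]. Let $\Gamma$ be the radial solution of $\Delta\Gamma+\Gamma_+^\gamma=0$ with $\{\Gamma>0\}=B_1$, where $\gamma\ge19$, and let $U=\Gamma_+^\gamma/\int\Gamma_+^\gamma$. For small $\varepsilon,\sigma>0$ and large $T_0$, they obtain a solution (2) on $[T_0,\infty)$ with $\phi_\varepsilon$ continuous, supported in $\bigcup_jB_{3\varepsilon}(z_{*j}(t))$, and
$$t^{3/2}|\tilde\xi_j|+t^{5/2}|\dot{\tilde\xi}_j|\le C\varepsilon^{4-\sigma},\qquad \|\phi_\varepsilon\|_{L^2}\le \frac{C\varepsilon^2}{t},\qquad |\phi_\varepsilon|\le \frac{C\varepsilon^{1-\sigma}}{t^{1/2-\sigma}}. \tag{3}$$
I know of no other proof of this theorem.

### What is new

**Theorem 1.** *Let $U\in C^{2,\kappa}(\mathbb R^2)$, $0<\kappa<1$, be radial, nonincreasing in $|x|$ and supported in $\overline{B_1}$, with $\int U=1$. There are $C,\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$, equation (1) has a continuous weak solution (2) on $\mathbb R^2\times[0,\infty)$, with $\tilde\xi_j\in C^1$, satisfying for all $t\ge0$*
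$$(t+\tau)^{3/2}|\tilde\xi_j|+(t+\tau)^{5/2}|\dot{\tilde\xi}_j|\le C\varepsilon^4,\qquad \operatorname{supp}\phi_\varepsilon(\cdot,t)\subset\bigcup_jB_{2\varepsilon}(z_{*j}(t)),$$
$$\|\phi_\varepsilon(\cdot,t)\|_{L^2}\le\frac{C\varepsilon^3}{t+\tau},\qquad \|\phi_\varepsilon(\cdot,t)\|_{L^\infty}\le\frac{C\varepsilon^2}{t+\tau}\Big(\log\frac{t+\tau}{\varepsilon^2}\Big)^{1/2}.$$

The profile $\Gamma_+^\gamma/\int\Gamma_+^\gamma$ satisfies the hypotheses for every $\gamma>2$. Since $s^{-1}\sqrt{\log s}\le s^{-1/2}$, Theorem 1 contains the theorem of [4], even with $\sigma=0$ in (3).

The main contribution is the proof. It needs no second-order approximate solution, inner–outer decomposition, singularly weighted spaces, projected linear theory or degree argument.

We scale $\varepsilon$ away and solve (1) backwards from a large time $T$. Each core feels a strain of size $1/t$. This is not integrable in time, so direct estimates do not confine the particles. We therefore carry $U$ along an auxiliary area-preserving flow that keeps it nearly in equilibrium with the strain. The true core and this reference core are rearrangements of each other, so their energy difference is coercive. It shows that they are $O(t^{-2})$ apart in $L^2$. This error is integrable, so each particle nearly conserves its value of the reference stream function. That gives both the support bound and the uniform bound.

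Several ingredients have precedents. The backward construction is used in [4, 5] and is familiar from Merle [13]. The energy is Arnold's: see [8] for radial vortices and [6, 7] for deformed ones. Stream functions are used to confine particles in [4, 14]. The auxiliary flow is analogous to Kato's adiabatic evolution [10].

### Standard facts and notation

Apart from elementary analysis, we use two textbook facts.

**(F1)** [11, Chapters 4 and 8] Data in $C^1_c$ generate a $C^1$ solution of (1) for all $t\in\mathbb R$. It is transported by a flow of area-preserving $C^1$ diffeomorphisms. On a given bounded time interval, the flow has a modulus of continuity in space and time that depends only on $\|\omega\|_{L^1}+\|\omega\|_{L^\infty}$.

**(F2)** [9] On functions supported in a fixed disc, $G$ is bounded from $L^2$ to $H^1_{\rm loc}\cap C^\kappa_{\rm loc}$, from $L^\infty$ to $C^1_{\rm loc}$, and from $C^\kappa(\mathbb R^2)$ to $C^2_{\rm loc}$.

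We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm, and $y=re^{i\theta}$. Radial functions are identified with functions of $r$. Constants in $\lesssim$ and $O(\cdot)$ depend only on $U$, the $m_j$ and $z_*$.

## 2. Removing $\varepsilon$

Put $q=\tau^{-\alpha}z_*(0)$ and $z(t)=t^\alpha q$, so that $z_*(t)=z(t+\tau)$. Since $F(\lambda z)=F(z)/\bar\lambda$ for $\lambda\in\mathbb C\setminus\{0\}$, we have $F(q)=\alpha q$ and $\dot z=F(z)$.

**Theorem 2.** *For some large $S$, equation (1) has a continuous weak solution*
$$\omega(x,t)=\sum_jm_j\rho_j(x-\xi_j(t),t),\qquad t\ge S, \tag{4}$$
*with $\xi\in C^1$, $\operatorname{supp}\rho_j(\cdot,t)\subset\overline{B_{4/3}}$, and*
$$|\xi-z|+t|\dot\xi-\dot z|\lesssim t^{-3/2},\qquad\|\rho_j-U\|\lesssim t^{-1},\qquad\|\rho_j-U\|_{L^\infty}\lesssim t^{-1}\sqrt{\log t}. \tag{5}$$

*Theorem 2 implies Theorem 1.* Let $\varepsilon^2\le\tau/S$, $s=(t+\tau)/\varepsilon^2$ and $\lambda=\varepsilon^{2\alpha}$. Then $|\lambda|=\varepsilon$ and $\lambda z(s)=z_*(t)$. By rotation and scaling invariance, $\omega_\varepsilon(x,t)=\varepsilon^{-2}\omega(x/\lambda,s)$ solves (1) for $t\ge0$. It has the form (2) with
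$$\tilde\xi_j(t)=\lambda(\xi_j-z_j)(s),\qquad\phi_\varepsilon(x,t)=\sum_jm_j(\rho_j-U)\big(x/\lambda-\xi_j(s),s\big).$$
The estimates follow from (5) by changing variables. The support statement follows because $|\xi_j(s)-z_j(s)|<2/3$ for small $\varepsilon$. ∎

The rest of the paper proves Theorem 2.

## 3. The linearized point-vortex system

**Lemma 3.** *Suppose that $\dot\zeta=DF(z(t))\zeta+O(t^{-5/2})$ on $[t_0,T]\subset(0,\infty)$ and $\zeta(T)=0$. Then $|\zeta|+t|\dot\zeta|\lesssim t^{-3/2}$.*

*Proof.* The map $L=DF(q)$ is conjugate-linear on $\mathbb C^3$, and $DF(\lambda q)=\bar\lambda^{-2}L$. Hence $w=t^{-i\beta}\zeta$ satisfies
$$\dot w=t^{-1}Pw+O(t^{-5/2}),\qquad P=L-i\beta,\qquad P^2=L^2-\beta^2.$$
We compute the eigenvalues of the complex-linear map $L^2$. Let $\mathbf 1=(1,1,1)$. Translation invariance gives $L\mathbf 1=0$. Homogeneity gives $Lq=-\alpha q$, so $L^2q=|\alpha|^2q$.

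Put $\ell(w)=\sum m_j\bar q_jw_j$. For all configurations $z$,
$$\sum_jm_jF_j(z)=0,\qquad\sum_jm_j\bar z_jF_j(z)=\frac i{2\pi}\sum_{j<k}m_jm_k.$$
At $z=q$, the first identity gives $\ell(\mathbf 1)=0$, and the real part of the second gives $\ell(q)=0$. So $\ker\ell$ is spanned by $\mathbf 1$ and $q$. Differentiating the second identity gives $\ell(Lw)=-\alpha\overline{\ell(w)}$, and hence $\ell(L^2w)=|\alpha|^2\ell(w)$.

Thus $L^2$ has eigenvalues $0,|\alpha|^2,|\alpha|^2$, and $(P^2+\beta^2)(P^2-\frac14)^2=0$. The spectrum of the real $6\times6$ matrix $P$ therefore lies in $\{\pm i\beta,\pm\frac12\}$, so $|e^{-uP}|\lesssim e^{u}$ for $u\ge0$. Duhamel's formula gives
$$|w(t)|\lesssim\int_t^T\frac st\,s^{-5/2}\,ds\le2t^{-3/2}.$$
The bound on $\dot\zeta$ follows from the equation. ∎

This spectrum is known; see [1] and [15, Proposition 2.1]. Note that the solution $iz(t)$ of the linearized system grows like $t^{1/2}$. So the propagator is not bounded, as the formulas in [4, §3] would imply, but the weaker bound above is enough.

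## 4. Coercivity of the energy

Let $\psi=GU$. Then $\psi=-\frac1{2\pi}\log r$ for $r\ge1$, and
$$\Omega(y):=-\frac{\psi'(r)}r=\int_0^1sU(sy)\,ds>0,\qquad \frac{U'(r)}r=\int_0^1s(\Delta U)(sy)\,ds.$$
So $\Omega\in C^2$, and $A:=U'/\psi'$ is nonnegative, belongs to $C^\kappa(\mathbb R^2)$, and vanishes outside $B_1$.

Since $\psi$ is strictly decreasing in $r$, we can write
$$U=f(\psi),\qquad A=f'(\psi),$$
where $f=0$ on $(-\infty,0]$. Extend $f$ affinely beyond $\psi(0)$, so that $f'$ is nonnegative, bounded and uniformly continuous on $\mathbb R$. Put $\mu=\big(16\pi(\psi(0)-\psi(2))\big)^{-1}$.

**Lemma 4.** *If $v\in L^2(B_2)$ has zero angular mean and $\int yv\,dy=0$, then*
$$\langle v,Gv\rangle\le\int\frac{v^2}{A+2\mu}.$$

*Proof.* Write $v=\sum_{k\ne0}v_k(r)e^{ik\theta}$. On the $k$-th mode, $G$ is the integral operator on $L^2((0,2),s\,ds)$ with kernel
$$G_k(r,s)=\frac1{2|k|}\Big(\frac{\min(r,s)}{\max(r,s)}\Big)^{|k|}.$$
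Since $\int v_{\pm1}r^2dr=0$, we may replace $G_{\pm1}$ in the quadratic form by $Q=G_1-rs/16$. On $(0,2)^2$ we have $G_1\ge rs/8$, so $Q\ge G_1/2\ge G_k\ge0$ for $|k|\ge2$. Therefore
$$\langle v,Gv\rangle\le2\pi\sum_k\iint Q(r,s)|v_k(r)||v_k(s)|\,r\,dr\,s\,ds. \tag{6}$$

We apply Schur's test with the weight $w=(A+2\mu)p$, where $p=-\psi'>0$. The identity $\partial_1\psi=G\partial_1U$ says that $\int_0^2G_1(r,s)A(s)p(s)\,s\,ds=p(r)$. Also $\int_0^2Ap\,s^2ds=-\int_0^2U's^2ds=1/\pi$, and $Q\le r/(2s)$. Hence
$$\int_0^2Q(r,s)w(s)\,s\,ds\le p(r)-\frac r{16\pi}+\mu r\int_0^2p\,ds=p(r).$$
Now insert
$$2|v_k(r)||v_k(s)|\le|v_k(r)|^2\frac{w(s)}{w(r)}+|v_k(s)|^2\frac{w(r)}{w(s)}$$
into (6). This bounds its right side by $2\pi\sum_k\int|v_k|^2(p/w)\,r\,dr$, which is the claim. ∎

For $\delta<\frac1{2\pi}\log\frac43$, call an area-preserving diffeomorphism $Y$ of the plane **$\delta$-admissible** if
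$$|\psi(Y(a))-\psi(a)|\le\delta\qquad\text{for }|a|\le3.$$
Such a map satisfies
$$Y(\overline{B_1})\subset B_{4/3},\qquad Y(\overline{B_3})\subset B_4,\qquad B_2\subset Y(B_3). \tag{7}$$
The first two inclusions follow from the form of $\psi$. The third holds because the connected set $B_2$ meets $Y(B_3)$ and misses $Y(\partial B_3)$. Consequently $g=\psi\circ Y^{-1}$ and $\rho=U\circ Y^{-1}=f(g)$ satisfy
$$g<0\ \text{ outside }B_{4/3},\qquad|g-\psi|\le\delta\ \text{ on }B_2,\qquad\|\rho-U\|_{L^\infty}\lesssim\delta. \tag{8}$$

**Lemma 5.** *There are $\delta,c>0$ with the following property. Let $Y,\hat Y$ be $\delta$-admissible, and put $g=\psi\circ Y^{-1}$, $\hat g=\psi\circ\hat Y^{-1}$ and $\eta=f(g)-f(\hat g)$. If $\int y\eta\,dy=0$, then*
$$-\langle\hat g,\eta\rangle-\tfrac12\langle\eta,G\eta\rangle\ge c\|\eta\|^2.$$

*Proof.* Let $\Phi$ be continuous and put $\Theta(s)=\int_0^s\Phi f'$. The functions $\Theta(g)$ and $\Theta(\hat g)$ are supported in $B_2$ and have the same integral, by area preservation. Thus
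$$\int_{B_2}\int_{\hat g(y)}^{g(y)}\Phi(s)f'(s)\,ds\,dy=0. \tag{9}$$

First take $\Phi(s)=s$. If $\delta$ is small, then $f'(s)\le A(y)+\mu$ for $s$ between $\hat g(y)$ and $g(y)$, by (8). Hence, whichever of $g,\hat g$ is larger,
$$-\langle\hat g,\eta\rangle=\int_{B_2}\int_{\hat g}^g(s-\hat g)f'(s)\,ds\,dy\ge\int_{B_2}\int_{\hat g}^g\frac{f(s)-f(\hat g)}{A+\mu}f'(s)\,ds\,dy=\frac12\int\frac{\eta^2}{A+\mu}.$$

Next let $\eta_0$ be the angular mean of $\eta$. Define $\Phi$ by $\Phi(\psi)=G\eta_0$ on $\overline{B_2}$, and extend it continuously by constants. For $r,r'\le2$,
$$|\partial_rG\eta_0|=\frac1{2\pi r}\Big|\int_{B_r}\eta\Big|\le\|\eta\|,\qquad|\psi(r)-\psi(r')|\gtrsim|r^2-r'^2|\ge|r-r'|^2.$$
So $|\Phi(s)-\Phi(s')|\lesssim\|\eta\|\,|s-s'|^{1/2}$. By (9) and (8),
$$\langle\eta_0,G\eta_0\rangle=\int\Phi(\psi)\eta=\int_{B_2}\int_{\hat g}^g\big(\Phi(\psi(y))-\Phi(s)\big)f'(s)\,ds\,dy\le C\delta^{1/2}\|\eta\|^2.$$

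Finally apply Lemma 4 to $\eta-\eta_0$. By orthogonality of the angular modes,
$$-\langle\hat g,\eta\rangle-\tfrac12\langle\eta,G\eta\rangle\ge\frac12\int\Big(\frac1{A+\mu}-\frac1{A+2\mu}\Big)\eta^2-C\delta^{1/2}\|\eta\|^2.$$
Since $A$ is bounded, this proves the lemma for small $\delta$. ∎

## 5. The reference core

Fix $j$. We omit this index where possible, and write $m=m_j$ and
$$\{u,v\}=m\,\nabla^\perp u\cdot\nabla v.$$
With $z_{jk}=z_j(t)-z_k(t)$, the strain exerted by the other point vortices has potential
$$V(y,t)=\sum_{k\ne j}\frac{m_k}{m}\big[N(z_{jk}+y)-N(z_{jk})-\nabla N(z_{jk})\cdot y\big].$$
For large $t$, $V$ is harmonic near $\overline{B_5}$, with $V(0,t)=0$ and $\nabla V(0,t)=0$. So it has no angular modes $0,\pm1$. Since $z_{jk}=t^\alpha(q_j-q_k)$,
$$\|\partial_t^nV\|_{C^2(B_5)}\lesssim t^{-1-n}\quad(n=0,1,2),\qquad\|\nabla^3V\|_{L^\infty(B_5)}\lesssim t^{-3/2}. \tag{10}$$

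**The linear equation.** We solve
$$h-G(Ah)=\partial_tV\qquad\text{on }B_5. \tag{11}$$
Consider the subspace of $L^2(B_2)$ of functions with no modes $0,\pm1$. The bounded symmetric operator $A^{1/2}GA^{1/2}$ preserves it. By Lemma 4, it is bounded above there by $\max\frac A{A+2\mu}<1$. So we may define
$$w=(I-A^{1/2}GA^{1/2})^{-1}(A^{1/2}\partial_tV),\qquad h=\partial_tV+G(A^{1/2}w).$$
Then $A^{1/2}h=w$, so (11) holds, and $h$ has no modes $0,\pm1$. By (F2), first $h\in C^\kappa$ and then $h\in C^2$. Thus $\partial_tV\mapsto h$ is a time-independent linear map, bounded in the $C^2(B_5)$ norm.

**The auxiliary flow.** Take a radial $\chi\in C_c^\infty(B_5)$ with $\chi=1$ on $B_4$, and put
$$W(y,t)=\frac{\chi(y)}{2\pi m\,\Omega(y)}\int_0^{2\pi}\vartheta\,h(e^{i\vartheta}y,t)\,d\vartheta.$$
Integrating by parts in $\vartheta$ gives
$$\{\psi,W\}=m\Omega\,\partial_\theta W=h,\qquad\{U,W\}=Ah\qquad\text{on }B_4. \tag{12}$$
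By (10), and because $W$ has no modes $\pm1$,
$$\|W\|_{C^2}+t\|\partial_tW\|_{C^2}\lesssim t^{-2},\qquad\int U\nabla W=0. \tag{13}$$

The field $m\nabla^\perp W$ is divergence free, and its $C^1$ norm is integrable in time. So it has a flow starting from the identity at $t=\infty$:
$$\hat Y_t(a)=a-\int_t^\infty m\nabla^\perp W(\hat Y_s(a),s)\,ds.$$
These maps are area-preserving $C^1$ diffeomorphisms with $\|\hat Y_t^{\pm1}-\mathrm{id}\|_{C^1}\lesssim t^{-1}$. In particular they are $O(t^{-1})$-admissible. Define
$$\hat g=\psi\circ\hat Y_t^{-1},\qquad\hat\rho=U\circ\hat Y_t^{-1},\qquad\hat K=G\hat\rho+V-W,\qquad d(t)=\int y\hat\rho\,dy.$$
Then $\partial_t\hat\rho+\{W,\hat\rho\}=0$.

**Lemma 6.** *For large $t$,*
$$\|\hat\rho-U\|_{C^1}+\|\hat K-\psi\|_{C^1(B_4)}\lesssim t^{-1},\qquad|d|+t|\dot d|\lesssim t^{-2}, \tag{14}$$
$$|\partial_t\hat K+\{W,\hat K\}|\lesssim t^{-3}\quad\text{on }B_4, \tag{15}$$
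$$|\hat K-\hat g|\lesssim t^{-2}\quad\text{on }\hat Y_t(\overline{B_3})\supset B_2. \tag{16}$$

*Proof.* The first bound in (14) follows from $U\in C^2$, the bound on $\hat Y_t^{-1}$, (F2), (10) and (13). For the second, (13) gives $\dot d=m\int(\hat\rho-U)\nabla^\perp W=O(t^{-3})$, and $d\to0$ as $t\to\infty$.

Next,
$$\partial_t\hat K+\{W,\hat K\}=\big[\partial_tV+\{W,\psi\}-G\{W,U\}\big]-G\{W,\hat\rho-U\}+\{W,\hat K-\psi\}-\partial_tW.$$
The square bracket vanishes by (11) and (12). The other three terms are $O(t^{-3})$ by (13) and (14). This proves (15).

For $|a|\le3$, (15) says that $\hat K(\hat Y_t(a),t)$ has time derivative $O(t^{-3})$. Its limit as $t\to\infty$ is $\psi(a)$, which proves (16). ∎

## 6. Estimates for the backward solution

Let $T>S$. Let $\omega$ be the solution of (1) given by (F1) with
$$\omega(x,T)=\sum_jm_j\hat\rho_j(x-z_j(T),T),$$
and let $X_t$ be its flow, with $X_T=\mathrm{id}$. Define
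$$\xi_j(t)=\int X_t\big(z_j(T)+\hat Y_{j,T}(a)\big)U(a)\,da-d_j(t),$$
$$Y_{j,t}(a)=X_t\big(z_j(T)+\hat Y_{j,T}(a)\big)-\xi_j(t),\qquad\rho_j=U\circ Y_{j,t}^{-1},\qquad\eta_j=\rho_j-\hat\rho_j.$$
Then $\omega$ has the form (4) with $\xi\in C^1$, and
$$\int y\eta_j\,dy=0\ \text{ for all }t,\qquad\xi(T)=z(T),\qquad Y_{j,T}=\hat Y_{j,T}.$$

**Proposition 7.** *If $S$ is large, then $\operatorname{supp}\rho_j\subset B_{4/3}$ and (5) hold on $[S,T]$, with constants independent of $T$.*

*Proof.* Suppose that on an interval $[t_0,T]\subset[S,T]$, for every $j$,
$$|\xi-z|\le t^{-1},\qquad\|\eta_j\|\le t^{-1},\qquad\max_{|a|\le3}|\psi(Y_{j,t}(a))-\psi(a)|\le t^{-1/2}. \tag{B}$$
The three left sides are continuous in $t$, and the inequalities are strict at $T$. We will improve the right sides to
$$Ct^{-3/2},\qquad Ct^{-2},\qquad Ct^{-1}\sqrt{\log t},$$
with $C$ independent of $t_0$, $T$ and large $S$. By continuity, (B) and its improvement then hold on all of $[S,T]$ once $S$ is large.

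Under (B), the maps $Y_{j,t}$ are $t^{-1/2}$-admissible, so (7), (8) and Lemma 5 apply. Moreover $\|\rho_j-U\|\lesssim t^{-1}$ by (14).

**Step 1: the centres.** If $H$ is harmonic near $\overline{B_2}$, then $\int HU=H(0)$. The function $\rho_k-U$ has zero mass and first moment $d_k=O(t^{-2})$. So Taylor's formula gives
$$\Big|\int H\rho_k-H(0)\Big|\lesssim t^{-2}|\nabla H(0)|+t^{-1}\|\nabla^2H\|_{L^\infty(B_2)}. \tag{17}$$

Fix $j$, and let $E(y)=\sum_{k\ne j}m_k(G\rho_k)(y+\xi_j-\xi_k)$ be the stream function of the other two cores. It is harmonic on $B_4$, with $|\nabla^nE|\lesssim t^{-n/2}$ for $n=1,2,3$. Applying (17) to derivatives of $N$ gives
$$\nabla^nE(y)=\sum_{k\ne j}m_k\nabla^nN(y+\xi_j-\xi_k)+O(t^{-2-n/2}),\qquad y\in B_4,\quad n=1,2. \tag{18}$$

The particles move according to
$$\partial_tY_t=\big(m\nabla^\perp G\rho+\nabla^\perp E\big)(Y_t)-\dot\xi_j.$$
Integrate this against $U(a)\,da$. Since $\nabla N$ is odd, $\int\rho\nabla G\rho=0$. Hence
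$$\dot\xi_j=\int\rho\,\nabla^\perp E-\dot d. \tag{19}$$
By (14), (17) and (18),
$$\dot\xi_j=\nabla^\perp E(0)+O(t^{-5/2})=F_j(\xi)+O(t^{-5/2}). \tag{20}$$
Also $F(\xi)-F(z)=DF(z)(\xi-z)+O(t^{-3/2}|\xi-z|^2)$. So (B) and Lemma 3 give
$$|\xi-z|+t|\dot\xi-\dot z|\lesssim t^{-3/2}. \tag{21}$$

Define $R$ on $B_4$, up to a constant, by $m\nabla^\perp(V+R)=\nabla^\perp E-\dot\xi_j$, and put $b=\nabla R(0)$. Then
$$|b|\lesssim t^{-5/2},\qquad|\nabla R-b|\lesssim t^{-3}\quad\text{on }B_4. \tag{22}$$
The first bound is the first equality in (20). The second holds because (18) and (21) give $\nabla^2E-m\nabla^2V=O(t^{-3})$.

Finally put
$$K=G\rho+V-W=\hat K+G\eta.$$
On $B_4$ the particle velocity is $m\nabla^\perp(K+W+R)$. Thus
$$\partial_t\rho+\{K+W+R,\rho\}=0,\qquad\partial_t\hat\rho+\{W,\hat\rho\}=0. \tag{23}$$

**Step 2: the energy.** Let
$$\mathcal E=-\langle\hat K,\eta\rangle-\tfrac12\langle\eta,G\eta\rangle.$$
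Then $\mathcal E(T)=0$. By Lemma 5 and (16),
$$\mathcal E\ge c\|\eta\|^2-Ct^{-2}\|\eta\|. \tag{24}$$
We have $-\dot{\mathcal E}=\langle\partial_t\hat K,\eta\rangle+\langle K,\partial_t\eta\rangle$. Insert (23), integrate by parts and use $\{K,K\}=0$. This gives
$$-\dot{\mathcal E}=\big\langle\eta,\partial_t\hat K+\{W,\hat K\}\big\rangle+\big\langle\eta,\{W,G\eta\}\big\rangle+\big\langle\rho,\{R,K\}\big\rangle. \tag{25}$$
The first term is $O(t^{-3}\|\eta\|)$ by (15). The second is $O(t^{-2}\|\eta\|^2)$ by (13) and (F2), hence $O(t^{-3}\|\eta\|)$ by (B).

In the third term, write $R=b\cdot y+R_1$. Using $\int\rho\nabla G\rho=0$, (13), and (17) with $H=\nabla V$ together with (10), we find
$$\int\rho\nabla K=\int\rho\nabla V-\int(\rho-U)\nabla W=O(t^{-5/2}).$$
By (22), the part $b\cdot y$ therefore contributes $O(t^{-5})$.

Since $K=\psi+O(t^{-1})$, the function $K$ is negative near $\partial B_2$. So $f(K)\{R_1,K\}=\{R_1,\int_0^Kf\}$ has integral zero over $B_2$. Using (22) and $|\nabla K|\lesssim1$, we get
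$$\big|\langle\rho,\{R_1,K\}\rangle\big|=\Big|\int_{B_2}(\rho-f(K))\{R_1,K\}\Big|\lesssim t^{-3}\|\rho-f(K)\|_{L^2(B_2)}.$$
Here $\rho-f(K)=\eta+f(\hat g)-f(\hat K+G\eta)$. As $f$ is Lipschitz, its norm is $O(\|\eta\|+t^{-2})$ by (16).

Altogether,
$$|\dot{\mathcal E}|\lesssim t^{-3}\|\eta\|+t^{-5}.$$
Put $D=\max_{[t_0,T]}t^2\|\eta(t)\|$. Integrating from $T$ gives $\mathcal E(t)\lesssim(D+1)t^{-4}$. Then (24) gives $D^2\lesssim D+1$, so
$$\|\eta\|\lesssim t^{-2}. \tag{26}$$

**Step 3: the particles.** Split the convolution $\nabla N*\eta$ at distance $t^{-2}$, and use Cauchy–Schwarz on the outer part. Since $|\eta|\le\|U\|_{L^\infty}$,
$$\|\nabla G\eta\|_{L^\infty(B_4)}\lesssim t^{-2}\|\eta\|_{L^\infty}+\sqrt{\log t}\,\|\eta\|\lesssim t^{-2}\sqrt{\log t}.$$
For $|a|\le3$, the trajectory $Y_t(a)$ stays in $B_4$ by (7). Along it, (14), (15) and (22) give
$$\frac d{dt}\hat K(Y_t(a),t)=\partial_t\hat K+\{W,\hat K\}+\{G\eta+R,\hat K\}=O\big(t^{-2}\sqrt{\log t}\big).$$
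At time $T$ we have $\hat K(Y_T(a),T)=\psi(a)+O(T^{-2})$ by (16). Integrating from $T$ and using $\hat K=\psi+O(t^{-1})$, we obtain
$$|\psi(Y_t(a))-\psi(a)|\lesssim t^{-1}\sqrt{\log t},\qquad|a|\le3. \tag{27}$$

Estimates (21), (26) and (27) are the promised improvement of (B), so they hold on $[S,T]$. The first two bounds in (5) have already been shown. The third, and the support bound, follow from (27), (7) and (8). ∎

## 7. Proof of Theorem 2

Denote the solutions of Section 6 by $\omega^T$, with centres $\xi^T$, and let $T\to\infty$ through the integers. On a bounded interval $[S,S']$, the $\xi^T$ are uniformly bounded and uniformly Lipschitz. The $\omega^T$ are uniformly bounded and supported in a fixed compact set.

The $\omega^T$ are also equicontinuous on $\mathbb R^2\times[S,S']$. To see this, fix $t'>S'$. For $T\ge t'$,
$$\omega^T(x,t)=\omega^T\big(X^T_{t'}\circ(X^T_t)^{-1}(x),\,t'\big).$$
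By (F1), the inner maps are equicontinuous in $(x,t)$. By (5), $\omega^T(\cdot,t')$ is uniformly within $C/\sqrt{t'}$ of a function with Lipschitz constant at most $C$. Since $t'$ is arbitrary, and only finitely many $T$ are smaller than $t'$, equicontinuity follows.

By Arzelà–Ascoli and a diagonal argument, a subsequence of $(\omega^T,\xi^T)$ converges locally uniformly to some $(\omega,\xi)$. The velocities converge locally uniformly by (F2), so $\omega$ is a continuous weak solution of (1).

The three cores are separated, so each $\rho_j^T$ converges locally uniformly as well. By (19), so do the derivatives $\dot\xi^T$, and hence $\xi\in C^1$. The form (4), the support bound and the estimates (5) pass to the limit. This proves Theorem 2, and with it Theorem 1. ∎
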